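\documentclass{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bu}{\bullet}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short route from planar algebras to subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the subfactor which Guionnet, Jones and
Shlyakhtenko attach to a subfactor planar algebra is extremal and has that
planar algebra as its standard invariant. The computation of relative
commutants, which is the main work in earlier proofs, is reduced to two
comparisons of norms.
\end{abstract}

\maketitle

\section{Introduction}

The theorem proved here is a known one, and only the argument is offered as
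new. Popa \cite{Ppa} showed, in the language of standard lattices, that every
subfactor planar algebra $P$ comes from an extremal subfactor. Guionnet, Jones
and Shlyakhtenko \cite{GnnJnsShl} gave a diagrammatic construction of such a
subfactor $M_0\subseteq M_1$, and analysed it by free probability. Kodiyalam
and Sunder \cite{KdySnd} and, independently, Jones, Shlyakhtenko and Walker
\cite{JnsShlWlk} then gave proofs that stay within the planar algebra. We prove
the main theorem of \cite{KdySnd}, for the subfactor constructed there.

We first recall how these two proofs go. Both produce a tower of finite von
Neumann algebras $M_k$, and in both the difficulty is to show that
$M_0'\cap M_k=P_k$. Both begin by finding all vectors of $L^2(M_k)$ that
commute with the `cup' element $c$. In \cite{KdySnd} this is done by solving an
infinite linear system with a calculus of annular tangles. The proof of
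\cite{JnsShlWlk}, the shortest that we know of, builds an orthonormal basis
adapted to $c$, decomposes $L^2(M_k)$ as a bimodule over the algebra generated
by $c$, and uses the fact that no non-zero Hilbert--Schmidt operator commutes
with a semicircular one. (This method is carried further in \cite{Brt}.) Both
papers then bring in a second element, which gives an infinite recursion, and
show that the recursion has no non-zero square-summable solution. A different
approach, through derivations and free Fisher information, is in
\cite{CrrDbrShl}.

Our proof needs no basis, bimodule decomposition, spectral information about
$c$, or recursion. Let $\ell$ and $r$ be the operators that place a cup to the
left and to the right of a diagram, and let $\xi\perp P_k$ commute with $M_0$.
Commuting with $c$ says that $(\ell-r)\xi=-(\ell-r)^*\xi$. Taking norms shows
that $\xi$ begins and ends with a cup. Commuting with one further element then
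gives $\sqrt\delta\,\|\xi\|\le\|\xi\|$, where $\delta>1$ is the modulus, so
$\xi=0$. These two steps are Lemmas \ref{cup} and \ref{jw}.

Section 2 fixes conventions and Section 3 recalls the algebras of
\cite{KdySnd,JnsShlWlk}. In Section 4 we obtain boundedness of multiplication
from finite-dimensionality of the box spaces, in place of the earlier
pictorial norm estimates. Section 5 computes the relative commutants, and
Section 6 identifies the Jones tower and concludes. We use no result of
\cite{GnnJnsShl}, \cite{KdySnd} or \cite{JnsShlWlk} without proving it. Apart
from textbook facts on finite von Neumann algebras and the basic construction,
we import only Jones' description of the planar algebra of a subfactor.

Several ideas are borrowed. The construction, the proof of associativity and
the choice of test elements come from the three papers just named. Lemma
\ref{finite} follows \cite{KdySnd}. The unitary in Section 6 appears in
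\cite{JnsShlWlk}, and the argument for extremality goes back to \cite{PmsPpa}.
Lemma \ref{cup} is an instance of Putnam's positive commutator method
\cite{Ptn}. Commutator arguments on Fock space, or with Voiculescu's dual
systems \cite{Vcl}, are familiar in proofs of factoriality; see
\cite{Sndy,Dbr}. We have not seen the arguments of Lemmas \ref{cup} and
\ref{jw} used for the present theorem.

\section{Conventions on planar algebras}

This section records our conventions, which are those of \cite{KdySnd}, and the
theorem of Jones that we need. For the definitions, see \cite{Jns}.

A subfactor planar algebra $P$ of modulus $\delta$ consists of
finite-dimensional spaces $P_0=P_{0_+},P_{0_-},P_1,P_2,\dots$ on which shaded
planar tangles act. The spaces $P_{0_\pm}$ are one-dimensional, a closed loop
counts $\delta$, and the value of a closed diagram is invariant under isotopy
of the sphere. Each $P_k$ is a $C^*$-algebra whose involution is compatible
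with reflection of tangles. Closing all strands and dividing by $\delta^k$
defines a faithful tracial state $\tau$ on $P_k$.

We draw $x\in P_k$ with $k$ strands on each of its left and right sides, and
with the white $*$-region on top. The product $xy$ has $x$ to the left of $y$,
and the inclusion $P_k\subseteq P_{k+1}$ adds a horizontal strand underneath. A
thick line in a figure stands for the indicated number of parallel strands.

For $k\ge1$, the Jones projection $e_{k+1}\in P_{k+1}$ is $\delta^{-1}$ times
the following diagram: the top $k-1$ strands run straight across, and on each
side the lowest two points are joined by a turn-back.

For $0\le i\le k$ and $x\in P_k$, the left expectation tangle gives an element
$L_i(x)\in P_k$: join the top $i$ left strands of $x$ to its top $i$ right
strands over the box, and lay $i$ new horizontal strands above the result. Put
$P_{i,k}=L_i(P_k)$. Then $P_{0,k}=P_k$ and $P_{k,k}=\mathbb C1$. We have
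$L_i^2=\delta^iL_i$ and $L_i(x^*)=L_i(x)^*$, and sphericality gives
$\tau(L_i(x)y)=\tau(xL_i(y))$. Hence
\begin{equation}\label{leftexp}
\delta^{-i}L_i\ \text{ is the $\tau$-orthogonal projection of $P_k$ onto
$P_{i,k}$.}
\end{equation}

A finite index subfactor $N\subseteq M$ is extremal if the normalised traces of
$M$ and of $N'$, the commutant on $L^2(M)$, agree on $N'\cap M$. Its planar
algebra is defined by the following result, in which the expectations are the
trace preserving ones.

\begin{theorem}[{Jones \cite[Theorem 4.2.1]{Jns}}]\label{jones}
Let $M_0\subseteq M_1$ be an extremal $II_1$-subfactor of finite index
$\delta^2$, with Jones tower $(M_k)_{k\ge0}$. The spaces $M_0'\cap M_k$ carry
exactly one structure of subfactor planar algebra of modulus $\delta$ such that:
\begin{enumerate}
\item its products, involutions and inclusions are those of the algebras
$M_0'\cap M_k$;
\item for $k\ge1$, the diagram $e_{k+1}$ is the Jones projection of
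$M_{k-1}\subseteq M_k$;
\item for $k\ge1$, the map $\delta^{-1}L_1$ is the expectation of
$M_0'\cap M_k$ onto $M_1'\cap M_k$;
\item for $k\ge1$, closing the lowest strand underneath is $\delta$ times the
expectation of $M_0'\cap M_k$ onto $M_0'\cap M_{k-1}$. \qed
\end{enumerate}
\end{theorem}

\section{The filtered algebras and their traces}

From now on $P$ is a subfactor planar algebra of modulus $\delta>1$, which is
the standing assumption of \cite{KdySnd} as well. In this section we define the
tower of $*$-algebras from which the subfactor is built.

Put $F_k^n=P_{n+k}$ and $F_k=\bigoplus_{n\ge0}F_k^n$. An element of $F_k^n$ is
said to have degree $n$. It is drawn with $k$ strands on the left, $k$ strands
on the right, and $2n$ strands on top, which we call its \emph{legs} and number
from the left. The $*$-region is at the top left corner.

For $a\in F_k^m$, $b\in F_k^n$ and $0\le i\le2\min(m,n)$, let
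$a\bu_ib\in F_k^{m+n-i}$ be as in Figure \ref{product}: the right strands of
$a$ are joined to the left strands of $b$, and the last $i$ legs of $a$ are
joined to the first $i$ legs of $b$ by nested arcs. For larger $i$ put
$a\bu_ib=0$. Extend bilinearly, and write
\[
a\bu b=a\bu_0b,\qquad a\#b=\sum_{i\ge0}a\bu_ib .
\]

\begin{figure}[!htb]
\begin{tikzpicture}[scale=.85]
\draw[very thick] (-1.3,0)--(1.3,0);
\draw[very thick] (0,0)--(0,1.4);
\draw[fill=white] (-.6,-.4) rectangle (.6,.4);
\node at (0,0) {$a$};
\node at (-.75,.55) {$*$};
\node[right] at (0,1.1) {\scriptsize $2m$};
\node[below] at (-1,0) {\scriptsize $k$};
\node[below] at (1,0) {\scriptsize $k$};
\begin{scope}[xshift=5cm]
\draw[very thick] (-1.3,0)--(3.5,0);
\draw[very thick] (-.3,0)--(-.3,1.4);
\draw[very thick] (2.5,0)--(2.5,1.4);
\draw[very thick] (.3,.4) to[out=90,in=90] (1.9,.4);
\draw[fill=white] (-.6,-.4) rectangle (.6,.4);
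\draw[fill=white] (1.6,-.4) rectangle (2.8,.4);
\node at (0,0) {$a$};
\node at (2.2,0) {$b$};
\node at (1.1,1.1) {\scriptsize $i$};
\node[left] at (-.3,1.1) {\scriptsize $2m-i$};
\node[right] at (2.5,1.1) {\scriptsize $2n-i$};
\node[below] at (-1,0) {\scriptsize $k$};
\node[below] at (1.1,0) {\scriptsize $k$};
\node[below] at (3.2,0) {\scriptsize $k$};
\end{scope}
\end{tikzpicture}
\caption{An element $a\in F_k^m$, and the element $a\bu_ib$.}
\label{product}
\end{figure}

Let $a^\dagger$ be the left-right mirror image of $a$, that is, $a^*$ with its
$*$-region moved to the top left corner. Let $t_k(a)$ be $\tau$ of the degree
zero component of $a$. Include $F_k$ in $F_{k+1}$ by adding a horizontal strand
underneath. Define $E_k:F_{k+1}\to F_k$ as $\delta^{-1}$ times the map that
joins the lowest left and right strands underneath the box. In degree zero all
of these are the usual operations on the algebras $P_k$.

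These are the algebras $F_k(P)$ of \cite{KdySnd}. They are identified with the
algebras of \cite{GnnJnsShl} in the last section of \cite{JnsShlWlk}, but we
shall not need this.

\begin{proposition}\label{algebra}
For each $k\ge0$ the following hold.
\begin{enumerate}
\item $(F_k,\#,\dagger)$ is a unital associative $*$-algebra.
\item $t_k$ is a trace, and $\ip ab=t_k(b^\dagger\#a)$ is an inner product for
which the spaces $F_k^n$ are mutually orthogonal.
\item The inclusion $F_k\subseteq F_{k+1}$ is a unital, trace preserving
$*$-homomorphism, and $E_k$ is the orthogonal projection onto $F_k$.
\item For $a\in F_k^m$ and $0\le i\le2m$, we have
$\ip{a\bu_i\xi}{\eta}=\ip{\xi}{a^\dagger\bu_{2m-i}\eta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The unit is that of $P_k$, and
$(a\bu_ib)^\dagger=b^\dagger\bu_ia^\dagger$. For associativity, place $x,y,z$,
of degrees $m,n,p$, in a row. Let $D(i,j,s)$ be the diagram with $i$ arcs from
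$x$ to $y$, $j$ arcs from $y$ to $z$, and $s$ arcs from $x$ to $z$ passing over
$y$. It is defined when $i+s\le2m$, $i+j\le2n$, $j+s\le2p$, and either $s=0$ or
$i+j=2n$. Then
\[
(x\bu_iy)\bu_{j+s}z=D(i,j,s)=x\bu_{i+s}(y\bu_jz),
\]
and every term of $(x\#y)\#z$, and of $x\#(y\#z)$, arises from exactly one such
triple.

(2) For homogeneous $a$ and $b$, the number $t_k(a\#b)$ is zero unless the
degrees agree. If both are $n$, it is $\delta^{-k}$ times the closed diagram in
which all strands of $a$ are joined to those of $b$. On the sphere this is also
the diagram for $t_k(b\#a)$. The same description gives
$\ip ab=\delta^n\tau(b^*a)$, with the right side computed in $P_{n+k}$.

(3) The added strand takes no part in $\#$ or $\dagger$, and it contributes one
loop to the trace. For $a\in F_k^n$ and $b\in F_{k+1}^n$, both $\ip ab$ and
$\ip a{E_k(b)}$ are $\delta^{-k-1}$ times the same closed diagram.

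(4) For homogeneous $\xi$ and $\eta$, both sides vanish or both are
$\delta^{-k}$ times the same closed diagram on the three boxes
$\eta^\dagger,a,\xi$.
\end{proof}

Let $H_k$ be the Hilbert space completion of $F_k$. Since $t_k$ is a trace,
$\dagger$ extends to a conjugate-linear isometry $J$ of $H_k$.

\section{Boundedness and the von Neumann algebra tower}

We now show that multiplication is bounded, and pass to von Neumann algebras.

\begin{proposition}\label{bounded}
For $a\in F_k^m$ and $0\le i\le2m$, the map $S:\xi\mapsto a\bu_i\xi$ is bounded
on $F_k$.
\end{proposition}

\begin{proof}
The map $S$ sends different spaces $F_k^n$ into orthogonal spaces, and kills
those with $2n<i$. So it suffices to bound $S$ on $F_k^n$, for $2n\ge i$,
independently of $n$.

By Proposition \ref{algebra}(4), $S^*S\xi=a^\dagger\bu_{2m-i}(a\bu_i\xi)$. Thus
$S^*S$ glues a box $b$, made from $a^\dagger$ and $a$ and independent of $n$,
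onto the $k$ left strands and first $i$ legs of $\xi$. Likewise $(S^*S)^j$
glues on the box $b^j$ made of $j$ copies of $b$ in a row. The boxes
$b,b^2,\dots$ all lie in one finite-dimensional space, a copy of $P_{k+i}$, so
they are linearly dependent. Hence there is a non-zero polynomial $f$,
independent of $n$, with $f(S^*S)=0$ on $F_k^n$. The square of the norm of $S$
on $F_k^n$ is an eigenvalue of $S^*S$, and so is one of the finitely many roots
of $f$.
\end{proof}

Summing over $i$ shows that left multiplication by any $a\in F_k$ is bounded.
Conjugating by $J$ gives the same for the maps $\xi\mapsto\xi\bu_ia$ and for
right multiplication. We use the same notation for the extensions of all these
maps to $H_k$.

Let $M_k$ be the von Neumann algebra on $H_k$ generated by the left
multiplications; it is called $M_k^\lambda$ in \cite{KdySnd}. By the standard
theory of Hilbert algebras \cite[Part I, Chapters 5 and 6]{Dxm}, $t_k$ extends
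to a faithful normal tracial state on $M_k$, and $H_k=L^2(M_k,t_k)$ with
modular conjugation $J$. We regard $F_k\subseteq M_k\subseteq H_k$.

The von Neumann subalgebra of $M_{k+1}$ generated by $F_k$ leaves
$H_k\subseteq H_{k+1}$ invariant. It acts faithfully there, because $1\in H_k$
is separating, so restriction identifies it with $M_k$. We obtain a tower
$M_0\subseteq M_1\subseteq\cdots$ with compatible traces. By Proposition
\ref{algebra}(3), the trace preserving expectation of $M_{k+1}$ onto $M_k$
extends $E_k$.

\section{Relative commutants and factoriality}

The aim of this section is to show that $M_i'\cap M_k=P_{i,k}$. We fix $k$, and
first deal with elements of degree zero.

\begin{lemma}\label{finite}
Let $0\le i\le k$. An element $x\in P_k=F_k^0$ commutes with $F_i$ if and only
if $x\in P_{i,k}$.
\end{lemma}

\begin{proof}
Inside $F_k$, an element of $F_i$ lies above the lowest $k-i$ horizontal
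strands. An element of $P_{i,k}$ has no legs and lies below the top $i$
strands. The two therefore slide past each other.

Conversely, let $g\in F_i^i$ be the diagram whose $i$ left strands turn up to
form its first $i$ legs, and whose $i$ right strands turn up to form its last
$i$ legs. Suppose that $g\#x=x\#g$, as in Figure \ref{gx}. On both sides, join
the first $i$ legs to the top $i$ left strands, and bend the last $i$ legs over
to the left to replace those strands. The result is $\delta^ix=L_i(x)$.
\end{proof}

\begin{figure}[!htb]
\begin{tikzpicture}[scale=.85]
\draw[very thick] (0,.25) to[out=0,in=-90] (.7,1.2);
\draw[very thick] (1.2,1.2) to[out=-90,in=180] (1.9,.25) -- (3.7,.25);
\draw[very thick] (0,-.25)--(3.7,-.25);
\draw[fill=white] (2.1,-.5) rectangle (3.1,.5);
\node at (2.6,0) {$x$};
\node[left] at (.65,1) {\scriptsize $i$};
\node[right] at (1.25,1) {\scriptsize $i$};
\node[below] at (1,-.25) {\scriptsize $k-i$};
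\node at (4.5,0) {$=$};
\begin{scope}[xshift=5.3cm]
\draw[very thick] (0,.25)--(1.8,.25) to[out=0,in=-90] (2.5,1.2);
\draw[very thick] (3,1.2) to[out=-90,in=180] (3.7,.25);
\draw[very thick] (0,-.25)--(3.7,-.25);
\draw[fill=white] (.6,-.5) rectangle (1.6,.5);
\node at (1.1,0) {$x$};
\node[left] at (2.45,1) {\scriptsize $i$};
\node[right] at (3.05,1) {\scriptsize $i$};
\node[below] at (2.7,-.25) {\scriptsize $k-i$};
\end{scope}
\end{tikzpicture}
\caption{The equation $g\#x=x\#g$.}
\label{gx}
\end{figure}

We shall use two elements of $F_0\subseteq F_k$, shown in Figure \ref{cw}. The
cup $c\in F_0^1$ has its two legs joined. If $d\in F_0^2$ denotes two nested
cups, the other element is
\[
w=d-\delta^{-1}c\bu c ,
\]
a rotated Jones--Wenzl projection. Capping the first two legs, or the last two,
turns $d$ into $c$ and $c\bu c$ into $\delta c$. So \emph{both of these caps
kill $w$}. Also $\|w\|^2=\delta^2-2+1=\delta^2-1>0$.

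\begin{figure}[!htb]
\begin{tikzpicture}[scale=.85]
\node at (-.6,.3) {$c=$};
\draw (0,.6)--(0,.3) arc (180:360:.25) --(.5,.6);
\node at (2.9,.3) {$w=$};
\draw (3.5,.6)--(3.5,.4) arc (180:360:.55) --(4.6,.6);
\draw (3.8,.6)--(3.8,.4) arc (180:360:.25) --(4.3,.6);
\node at (5.5,.35) {$-\ \delta^{-1}$};
\draw (6.3,.6)--(6.3,.3) arc (180:360:.25) --(6.8,.6);
\draw (7.1,.6)--(7.1,.3) arc (180:360:.25) --(7.6,.6);
\end{tikzpicture}
\caption{The elements $c$ and $w$. In $F_k$ they lie above $k$ horizontal
strands.}
\label{cw}
\end{figure}

Let $Q$ be the orthogonal projection of $H_k$ onto $P_k=F_k^0$, and put
\[
\ell\xi=c\bu\xi,\qquad r\xi=\xi\bu c .
\]
By Proposition \ref{algebra}(4), $\ell^*\xi=c\bu_2\xi$ caps the first two legs
of $\xi$. Likewise $r^*$ caps the last two, and both maps vanish in degree
zero. We have
\begin{gather}
\ell^*\ell=r^*r=\delta,\qquad
r^*\ell\xi=\ell r^*\xi\ \text{ if }Q\xi=0,\label{relations}\\
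c\#\xi=(\ell+1-Q+\ell^*)\xi,\qquad \xi\#c=(r+1-Q+r^*)\xi.\label{cmult}
\end{gather}
The first relation counts a loop. The second holds because, when $\xi$ has
legs, the cap on the right does not meet the cup on the left. The formulas
\eqref{cmult} list the terms $\bu_0,\bu_1,\bu_2$ of the product, the middle one
being computed by straightening a strand.

\begin{proposition}\label{relcomm}
For $0\le i\le k$ we have $M_i'\cap M_k=P_{i,k}$. In particular
$M_0'\cap M_k=P_k$, and $M_k$ is a $II_1$-factor.
\end{proposition}

\begin{proof}
By Lemma \ref{finite}, the first assertion follows once we show that every
$x\in M_0'\cap M_k$ lies in $P_k$. By the same lemma $Qx$ commutes with $F_0$.
So the vector $\xi=x-Qx$ commutes with $c$ and $w$, and $Q\xi=0$. Lemmas
\ref{cup} and \ref{jw} below give $\xi=0$.

Taking $i=k$ shows that the centre of $M_k$ is $P_{k,k}=\mathbb C1$. As $M_k$
is finite and infinite-dimensional, it is a $II_1$-factor.
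\end{proof}

\begin{lemma}\label{cup}
If $\xi\in H_k$ satisfies $Q\xi=0$ and $c\#\xi=\xi\#c$, then
$\xi\in\ell H_k\cap rH_k$.
\end{lemma}

\begin{proof}
By \eqref{cmult}, $\ell\xi-r\xi=r^*\xi-\ell^*\xi$. Take the squared norm of
each side. The cross terms agree, since by \eqref{relations}
\[
\ip{\ell\xi}{r\xi}=\ip{r^*\ell\xi}{\xi}=\ip{\ell r^*\xi}{\xi}
=\ip{r^*\xi}{\ell^*\xi}.
\]
What remains is
\[
2\delta\|\xi\|^2=\|\ell^*\xi\|^2+\|r^*\xi\|^2 .
\]
Now $\delta^{-1/2}\ell$ is an isometry, so $\|\ell^*\xi\|^2\le\delta\|\xi\|^2$,
with equality only if $\xi\in\ell H_k$. The same holds for $r$, and both
inequalities must be equalities.
\end{proof}

\begin{lemma}\label{jw}
If $\xi\in\ell H_k\cap rH_k$ satisfies $w\#\xi=\xi\#w$, then $\xi=0$.
\end{lemma}

\begin{proof}
Write $\xi=c\bu\eta=\zeta\bu c$. Straightening a strand gives
$w\bu_1(c\bu\eta)=w\bu\eta$. For $i\ge2$ we have $w\bu_i(c\bu\eta)=0$, because
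the cup caps the last two legs of $w$. So $w\#\xi=w\bu(\xi+\eta)$. Together with
the mirror image of this computation, the hypothesis reads
\[
w\bu(\xi+\eta)=(\xi+\zeta)\bu w .
\]
Apply $\ell^*$. It kills the left side, since it caps the first two legs of
$w$. On the right, use
\[
\ell^*(\theta\bu w)=(\ell^*\theta)\bu w,\qquad
\|\theta\bu w\|=\|w\|\,\|\theta\|\qquad(\theta\in H_k).
\]
The first identity is evident when $\theta$ has legs, and both of its sides
vanish in degree zero. The second holds because $w$ and its mirror image form a
separate component of the closed diagram. (All these pictorial identities pass
from $F_k$ to $H_k$ by Proposition \ref{bounded}.) As $w\ne0$, we get
$\ell^*\xi=-\ell^*\zeta$. Since $\xi\in\ell H_k$ and $\xi=r\zeta$, it follows
that
\[
\sqrt\delta\,\|\xi\|=\|\ell^*\xi\|=\|\ell^*\zeta\|
\le\sqrt\delta\,\|\zeta\|=\|\xi\| .
\]
But $\delta>1$, so $\xi=0$.
\end{proof}

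\begin{remark}
The reason behind Lemma \ref{cup} is that $T=\ell-r$ is hyponormal, and the
commutator with $c$ is $T+T^*$. Indeed, $r^*\ell=\ell r^*+\delta Q$ gives
\[
T^*T-TT^*=\bigl(\delta(1-Q)-\ell\ell^*\bigr)+\bigl(\delta(1-Q)-rr^*\bigr),
\]
a sum of two positive operators. A vector killed by $T+T^*$ is killed by both.
\end{remark}

\section{Jones projections, extremality and the main theorem}

It remains to recognise the $M_k$ as the Jones tower of an extremal subfactor.
In this section we omit the symbol $\#$. We use the following facts from
\cite[\S3.1]{Jns2}. For $II_1$-factors $N\subseteq M$, the basic construction
is the von Neumann algebra on $L^2(M)$ generated by $M$ and the projection
$e_N$ onto $L^2(N)$. It equals $JN'J$, the commutant of the right action of
$N$. It is a finite factor exactly when $[M:N]<\infty$, and then the trace of
$e_N$ is $[M:N]^{-1}$.

\begin{proposition}\label{tower}
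\begin{enumerate}
\item For $k\ge1$, the factor $M_{k+1}$ is the basic construction of
$M_{k-1}\subseteq M_k$, with Jones projection $e_{k+1}$, and
$[M_k:M_{k-1}]=\delta^2$.
\item The subfactor $M_0\subseteq M_1$ is extremal.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $e=e_{k+1}$. It lies in $P_{k-1,k+1}$, so it commutes with $F_{k-1}$.
Moreover
\[
E_k(e)=\delta^{-2},\qquad exe=E_{k-1}(x)e\quad(x\in F_k),\qquad
F_{k+1}e=F_ke .
\]
The first identity straightens a strand. In the second, the two inner
turn-backs close the lowest strand of $x$. For the third, given $z\in F_{k+1}$,
form $x\in F_k$ by joining the two lowest right strands of $z$ and leading its
lowest left strand under the box to the right. Multiplying by $e$ leads that
strand back again, so $xe=ze$.

By the first and third identities, $Ux=\delta xe$ defines a unitary $U$ from
$H_k$ onto the closure of $F_{k+1}e$ in $H_{k+1}$. This closure is invariant
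under $M_{k+1}$. So $\pi(z)=U^*zU$ is a normal unital representation of
$M_{k+1}$ on $H_k$, and it is faithful because $M_{k+1}$ is a factor.

We have $\pi(x)=x$ for $x\in M_k$, and by the second identity $\pi(e)$ is the
projection onto $H_{k-1}$. Hence $\pi(M_{k+1})$ contains the basic
construction. On the other hand, $U$ intertwines the right actions of
$M_{k-1}$, since $e$ commutes with $M_{k-1}$. Hence $\pi(M_{k+1})$ commutes
with this right action, and so is contained in the basic construction. Finally,
the index is $t_{k+1}(e)^{-1}=\delta^2$.

(2) Use (1) to identify $M_2$ with $JM_0'J$ on $H_1$. For $x\in M_0'\cap M_1$,
let $x'=Jx^*J\in M_1'\cap M_2$ be right multiplication by $x$. By uniqueness of
the trace on a factor, the trace of $x$ in $M_0'$ is $t_2(x')$. Since $x$
commutes with $M_0$, we have $x'e_2=xe_2$.

The expectation of $e_2$ onto $M_1$ is $\delta^{-2}$. By \eqref{leftexp} and
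Proposition \ref{relcomm}, its expectation onto $M_1'\cap M_2=P_{1,2}$ is
$\delta^{-1}L_1(e_2)$, which is also $\delta^{-2}$. Therefore
\[
\delta^{-2}t_2(x')=t_2(x'e_2)=t_2(xe_2)=\delta^{-2}t_1(x),
\]
and the two traces of $x$ agree.
\end{proof}

We can now deduce the main theorem of \cite{KdySnd}.

\begin{theorem}
For every subfactor planar algebra $P$ of modulus $\delta>1$, the inclusion
$M_0\subseteq M_1$ is an extremal $II_1$-subfactor of index $\delta^2$, and its
planar algebra is isomorphic to $P$.
\end{theorem}

\begin{proof}
Propositions \ref{relcomm} and \ref{tower} show that $M_0\subseteq M_1$ is an
extremal $II_1$-subfactor of index $\delta^2$, with Jones tower $(M_k)$ and
Jones projections $e_{k+1}$. They also give $M_0'\cap M_k=P_k$ and
$M_1'\cap M_k=P_{1,k}$. Thus $P$ is a subfactor planar algebra structure on the
spaces $M_0'\cap M_k$, and it satisfies condition (2) of Theorem \ref{jones}.

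In degree zero, the products, involutions, inclusions, traces and expectations
of the tower are those of $P$, which gives conditions (1) and (4). Condition
(3) is \eqref{leftexp} with $i=1$. By the uniqueness in Theorem \ref{jones},
$P$ is the planar algebra of $M_0\subseteq M_1$.
\end{proof}

\end{document}
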